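# From approximation to shattering, one item at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel, Papadimitriou, Schapira and Singer proved that no polynomial-time maximal-in-range auction for two capped additive bidders has approximation ratio $3/4+\varepsilon$, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$. Their main step shows that the range of such an auction shatters polynomially many items. We give a short hybrid argument for this step, which works at the optimal threshold $1/2+\varepsilon$ and yields linearly many items. It never estimates the size of the range and does not invoke any form of the Sauer–Shelah lemma. The only outside result we use is the NP-completeness of Partition.

## 1. Statements and prior work

An *allocation* of $m$ items to two bidders is a word $t\in\{1,2,*\}^m$. Item $j$ goes to bidder $t_j$, or is unsold if $t_j=*$. A set $R$ of allocations *shatters* $S\subseteq[m]$ if every word in $\{1,2\}^S$ is the restriction of some $t\in R$. The largest size of a shattered set is $\mathrm{VC}(R)$.

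A valuation is *capped additive* if it has the form $v(A)=\min\{B,\sum_{j\in A}a_j\}$, with nonnegative numbers given in binary. The *welfare* of an allocation is the sum of the bidders' values for their bundles. A mechanism is *maximal-in-range* if for each $m$ there is a fixed set $R_m$ of allocations, its *range*, such that the mechanism always outputs a member of $R_m$ of largest welfare. It has *ratio* $\alpha$ if it always obtains at least $\alpha$ times the optimal welfare.

**Theorem 1 (shattering).** Let $0<\varepsilon<1/2$ and $R\subseteq\{1,2,*\}^m$. Suppose that every $x\in\{1,2\}^m$ agrees with some $t\in R$ on at least $(1/2+\varepsilon)m$ items. Then
$$\mathrm{VC}(R)\ \ge\ \frac{\varepsilon^2m}{4\ln(4/\varepsilon)}.$$

**Theorem 2 (hardness).** Fix $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, no polynomial-time maximal-in-range mechanism for two capped additive bidders has ratio $1/2+\varepsilon$.

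The constant $1/2$ is optimal, since selling all items as one bundle attains it.

These theorems contain the main results of [1]: Theorems 2.14, 3.3 and 3.4 there have threshold $3/4+\varepsilon$ and shattered sets of size $m^{\Omega(1)}$. They also contain Theorems 2.8 and 3.5 of [1], which treat the case where every item must be sold.

### Earlier proofs

The difficulty comes from unsold items. The range $\{1,*\}^m$ is exponentially large and shatters no item, so the Sauer–Shelah lemma does not apply directly.

- The original proof [1] constructs a code and uses it to extract exponentially many pairwise distant allocations from $R$. It then proves a Sauer–Shelah-type lemma for such families.
- The optimal ratio, $1/n$ for $n$ bidders, is due to Buchfuhrer and Umans [2] and independently to Dughmi, Fu and Kleinberg [3]. See also the joint paper [4]. Shattered sets of linear size appear in [3, Lemma 1.3].
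- The simplest earlier proof I know is that of [2]. A counting lemma first finds a set of items that the range sells completely in exponentially many ways. The Sauer–Shelah lemma is then applied on that set. Daniely, Schapira and Shahaf [5] combine the same counting lemma with a generalized Sauer–Shelah lemma.
- In learning theory, $R$ is a *partial concept class* [6]. Zou's recent Rademacher bound [7, Theorem 2.1] implies Theorem 1 with the better estimate $\Omega(\varepsilon^2m)$. It uses chaining and the covering theorem of [8]. A related lemma for larger alphabets is [9, Lemma 98].

### What is new

The two theorems are known, and the contribution is the proof. A single short lemma replaces both the counting lemma and the Sauer–Shelah lemma. It bounds directly the probability that a random set is shattered. No subset of items or subfamily of allocations has to be extracted, and there is no induction over families: $R$ stays fixed throughout. I have not seen this lemma or its proof in the literature.

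The ingredients have precedents. Passing to a subset of items that avoids the errors is the idea behind the counting lemma of [2]. Replacing one random coordinate at a time is McDiarmid's method for comparing percolation models [10], and Kozma and Moran [11] connected such comparisons with shattering. Inequality (2) below is the union-and-intersection step of the usual Sauer–Shelah induction, applied to two bits. At $p=1/2$, Step 2 below reproves Pajor's form of that lemma [12].

## 2. The shattering theorem

**Lemma.** Let $R\subseteq\{1,2,*\}^m$, and suppose that every $x\in\{1,2\}^m$ differs from some $t\in R$ on at most $r$ items. Let $0<p<1/2$, and let $S$ contain each item independently with probability $p$. Then
$$\Pr[S\text{ is shattered}]\ \ge\ (1-2p)^r. \tag{1}$$

*Proof.* A *request* is a tuple $z=(z_1,\dots,z_m)$ of sets of bidders. Call it *met* if, however we choose a bidder $b_j\in z_j$ for each $j$ with $z_j\ne\emptyset$, some $t\in R$ has $t_j=b_j$ for all these $j$.

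Draw two random requests $X$ and $Y$, with all entries independent and distributed as follows.

| | $\emptyset$ | $\{1\}$ | $\{2\}$ | $\{1,2\}$ |
|---|---|---|---|---|
| $X_j$ | $1-2p$ | $p$ | $p$ | $0$ |
| $Y_j$ | $1-p$ | $0$ | $0$ | $p$ |

The request $Y$ is met exactly when $\{j:Y_j\neq\emptyset\}$ is shattered. So the left side of (1) equals $\Pr[Y\text{ is met}]$.

**Step 1: $\Pr[X\text{ is met}]\ge(1-2p)^r$.** Generate $X$ by choosing a uniform $x\in\{1,2\}^m$ and replacing each entry $\{x_j\}$ by $\emptyset$ independently with probability $1-2p$. Given $x$, fix $t\in R$ that differs from it on at most $r$ items. With probability at least $(1-2p)^r$ all those entries become $\emptyset$, and then $t$ shows that $X$ is met.

**Step 2: $\Pr[Y\text{ is met}]\ge\Pr[X\text{ is met}]$.** Replace $X_j$ by $Y_j$ for $j=1,\dots,m$ in turn. At stage $j$, condition on the other $m-1$ entries of the current request. Let $f(A)=1$ if the request with $j$th entry $A$ is met, and $f(A)=0$ otherwise. By the definition of "met",
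$$f(\{1,2\})=\min\bigl(f(\{1\}),f(\{2\})\bigr),\qquad f(\emptyset)\ge\max\bigl(f(\{1\}),f(\{2\})\bigr).$$
The replacement therefore changes the conditional probability of being met by
$$p\,\bigl[f(\emptyset)+f(\{1,2\})-f(\{1\})-f(\{2\})\bigr]\ \ge\ 0. \tag{2}$$
So no replacement decreases the probability of being met. ∎

The lemma explains the threshold $1/2$. For small $p$, the set $S$ is shattered with probability at least about $e^{-2pr}$, but is nearly empty only with probability about $e^{-pm}$. The first number is the larger when $r<m/2$. The exact calculation follows.

**Proof of Theorem 1.** Let $d=\mathrm{VC}(R)$, and apply the lemma with $p=\varepsilon$ and $r=(1/2-\varepsilon)m$. If $S$ is shattered then $|S|\le d$, so $(\varepsilon/4)^{|S|-d}\ge1$. Hence
$$(1-2\varepsilon)^{(1/2-\varepsilon)m}\ \le\ \mathbb E\bigl[(\varepsilon/4)^{|S|-d}\bigr]\ =\ (4/\varepsilon)^d\,(1-\varepsilon+\varepsilon^2/4)^m\ =\ (4/\varepsilon)^d\,(1-\varepsilon/2)^{2m}.$$
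For $0\le u<1$ we have $-u/(1-u)\le\ln(1-u)\le-u-u^2/2$. Taking logarithms and using these bounds gives
$$-\varepsilon m\ \le\ d\ln(4/\varepsilon)-\varepsilon m-\varepsilon^2m/4,$$
which is the claim. ∎

**Remark.** The original theorem of [1] needs even less calculation. Take $r=m/4$ and $p=1/3$. At most $(m+1)^d$ sets have size at most $d$, and each has probability at most $(2/3)^m$. So (1) gives $3^{-m/4}\le(m+1)^d(2/3)^m$, that is, $(m+1)^d\ge(27/16)^{m/4}$.

## 3. The hardness theorem

This is the standard reduction [1, 2], included for completeness. Partition asks whether given positive integers can be split into two groups of equal sum. It is NP-complete [13].

**Proof of Theorem 2.** We may assume $\varepsilon<1/2$. Suppose $M$ is such a mechanism.

Given $x\in\{1,2\}^m$, let bidder $b$ have the additive valuation $v_b(A)=|\{j\in A:x_j=b\}|$. The optimal welfare is $m$, and the welfare of an allocation $t$ is the number of items on which it agrees with $x$. So $R_m$ satisfies the hypothesis of Theorem 1. Hence for each $N$ there is an $m=O_\varepsilon(N)$ such that $R_m$ shatters a set of $N$ items $e_1,\dots,e_N$. Take $m$ and these items as the advice for inputs of length $N$.

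Let $a_1,\dots,a_k$ be a Partition instance of length $N$, so $k\le N$. Reject if the sum is odd, and otherwise write it as $2B$. Run $M$ on $m$ items with
$$v_1(A)=v_2(A)=\min\Bigl\{B,\ \sum_{i\le k:\ e_i\in A}a_i\Bigr\},$$
and accept if its output has welfare $2B$.

No allocation has welfare above $2B$. An allocation has welfare $2B$ exactly when it splits $a_1,\dots,a_k$ equally between the bidders. If an equal split exists, then by shattering some member of $R_m$ realizes it. Since $M$ optimizes over $R_m$, it then attains $2B$.

Thus Partition is decided in polynomial time with polynomial advice, and $\mathrm{NP}\subseteq\mathrm{P/poly}$. ∎

## 4. Any fixed number of bidders

The proof of the main theorem is complete. This section shows that the argument does not depend on having only two bidders. It recovers the optimal bound of [2, 3] for every fixed $n$, which implies the bound $(n+1)/(2n)+\varepsilon$ stated in [1, Theorem 4.1]. We do not treat the case, covered in [2], where $n$ grows with $m$.

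**Theorem 3.** Fix $n\ge2$ and $0<\varepsilon\le1-1/n$. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, no polynomial-time maximal-in-range mechanism for $n$ capped additive bidders has ratio $1/n+\varepsilon$.

*Proof.* As in Section 3, every $x\in[n]^m$ differs from some member of the range on at most $r=(1-1/n-\varepsilon)m$ items. Put $p=\varepsilon/n$. Independently for each $j$, let $X_j$ equal each of the $n$ singletons with probability $p$, and $\emptyset$ with probability $1-\varepsilon$. Step 1 gives
$$\Pr[X\text{ is met}]\ \ge\ (1-\varepsilon)^r\ \ge\ e^{-\varepsilon r/(1-\varepsilon)}\ \ge\ e^{-(n-1)pm+\varepsilon^2m/n},$$
where the last inequality uses $1/(1-\varepsilon)\ge1+\varepsilon$.

In Step 2, replace (2) by
$$\sum_a f(\{a\})\ \le\ f(\emptyset)+\sum_{a<b}f(\{a,b\}).$$
This holds because, if the left side is $c\ge1$, the right side is $1+\binom c2\ge c$. Applied at one coordinate, it replaces the weights $1-np$ on $\emptyset$ and $p$ on each singleton by the weights $1-(n-1)p$ on $\emptyset$ and $p$ on each pair. The new weights need not sum to one, but summing over the other coordinates requires only that their weights be nonnegative. After all $m$ replacements,
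$$\Pr[X\text{ is met}]\ \le\ \sum_z p^{|z|}\bigl(1-(n-1)p\bigr)^{m-|z|}.$$
Here $z$ ranges over the met requests whose entries are empty or pairs, and $|z|$ is the number of nonempty entries.

Let $D$ be the largest such $|z|$. The sum has at most $\bigl(1+m\binom n2\bigr)^D\le(mn^2)^D$ terms. Since $p\le1-(n-1)p$, each term is at most $e^{-(n-1)pm}$. Comparing the two bounds gives
$$D\ \ge\ \frac{\varepsilon^2m}{n\ln(mn^2)}.$$

In a met request with $D$ pair entries, some pair $\{a,b\}$ occurs at least $D/n^2$ times. So there are $\Omega_{n,\varepsilon}(m/\log m)$ items on which the range realizes every split between $a$ and $b$. Run the reduction of Section 3 with $m=O_{n,\varepsilon}(N^2)$, adding $a$ and $b$ to the advice and giving all other bidders the zero valuation. ∎
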